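\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\bf\Large The Calogero--anyon mapping as an isomorphism of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ouvry--Polychronakos kernel sends harmonic Calogero eigenstates to lowest
Landau level anyon eigenstates. We prove that, for every real coupling $g>0$
and every particle number $N$, it is a bounded bijection between the two
Hilbert spaces, each with its physical norm. It is a contraction for $g\ge1$
and an expansion for $g\le1$, with optimal constant $1$. The logarithm of its
squared condition number is asymptotic to $\frac12|g-1|N\log N$, and the
ground state attains this leading term.
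\end{abstract}

\section{Introduction}

Anyons in the lowest Landau level (LLL) and Calogero particles on a line
realize the same fractional statistics. In a harmonic well they have the same
excitation energies and degeneracies \cite{BHKV}. Ouvry and Polychronakos
\cite{OP} constructed an integral kernel taking each Calogero eigenstate to an
anyon eigenstate. Their proof assumes an integer coupling $g$. This restriction
can be removed with known results: the kernel is that of the Segal--Bargmann
transform of Dunkl theory \cite{Dunkl,Rosler,Soltani,BSO}, which exists for all
$g\ge0$.

That transform is unitary onto a Fock space whose scalar product is defined by
Dunkl operators. Anyons have a different scalar product, given by integration
over the plane. The mismatch is familiar from the Chern--Simons matrix model
\cite{Poly,HVR}. Karabali and Sakita \cite{KS} compared its eigenvalue
distribution with Laughlin's, and found agreement at long distances and
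disagreement at short ones. Recently Xiao, Chen and Ryu \cite{XCR} identified
the eigenvalue densities of three non-Hermitian ensembles with Calogero
scattering states at $g=\frac12,1,2$. By a WKB argument they found a pair
correction $g(g-1)/|z_i-z_j|^2$ to the logarithm of the Coulomb gas density.
To our knowledge, no comparison of the two norms valid for all $N$-body states
has been given. Without one, the kernel is not known to send normalizable
states to normalizable states, nor to reach all of them.

We will prove that it does both, for all $g>0$ and all $N$, with explicit
constants of which one is optimal. We will then determine the other optimal
constant to leading exponential order at large $N$. The precise statement is
Theorem~\ref{main}. We do not obtain this second constant exactly for $N\ge3$.

\section{The LLL-anyon Hilbert space}

Let $N\ge2$ and $g>0$, and set the trap frequency to $1$. We write
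\[
z_{ij}=z_i-z_j,\qquad \Delta_z=\prod_{i>j}z_{ij},\qquad
[z^2]=\sum_i z_i^2,\qquad d=\frac{N(N-1)}2,\qquad k=g-1 .
\]
The LLL wavefunctions with statistical parameter $g$ are
$\Delta_z^g f(z)e^{-|z|^2/2}$, with $f$ symmetric and entire. If $f$ is
homogeneous of degree $n$, the energy is $n+gd+N$. The range $g<1$ lies between
bosons and fermions, and integers $g\ge2$ give the Laughlin states and their
quasihole excitations. The physical norm is
\begin{equation}\label{normA}
\|f\|_A^2=\int_{\C^N}|f|^2\,d\mu,\qquad
d\mu=|\Delta_z|^{2g}e^{-|z|^2}\prod_i\frac{d^2z_i}{\pi}.
\end{equation}
We denote by $\mathcal A_g$ the space of the $\Delta_z^gf$ with $\|f\|_A<\infty$.

Holomorphy will enter our estimates in one way. Call a function
\emph{admissible} if it is a finite product of nonnegative powers of finite
sums $\sum_\nu|h_\nu|^2$, with $h_\nu$ entire. An admissible $F$ and its
logarithm are plurisubharmonic. Therefore:
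\begin{itemize}
\item[(M)] The means of $F(\xi+\zeta e)$ and $\log F(\xi+\zeta e)$ over the
circle $|\zeta|=r$ are nondecreasing in $r$.
\end{itemize}
Let $\Gamma_m$ denote a gamma variable of shape $m$ and scale $1$. If a random
vector $\xi$ has density proportional to $F(\xi)e^{-|\xi|^2}$ and $e$ is a unit
vector, (M) shows that the density of $|e^*\xi|^2$ is $e^{-s}$ times a
nondecreasing function. Hence
\begin{equation}\label{dom}
|e^*\xi|^2\ \text{ stochastically dominates }\ \Gamma_1 .
\end{equation}
``Gaussian'' will always mean with independent standard complex Gaussian
entries, and $\|\cdot\|$ on matrices is the Hilbert--Schmidt norm.

\section{The mapping kernel}

We first recall what is known. Let
$\nabla_i=\partial_i+g\sum_{j\ne i}(1-M_{ij})/(x_i-x_j)$ be the Dunkl
operators, where $M_{ij}$ exchanges $x_i$ and $x_j$, and let
$\nabla^2=\sum_i\nabla_i^2$. The Bessel function $J_g(x,z)$ is the symmetric
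entire solution of $q(\nabla)J_g=q(z)J_g$, for all symmetric polynomials $q$,
with $J_g(0,z)=1$. For a symmetric polynomial $f$ put
\begin{gather}
\|f\|_C^2=\mathcal N_g\,\big(\bar f(\nabla)f\big)(0),\qquad
\mathcal N_g=\prod_{j=1}^N\frac{\Gamma(1+jg)}{\Gamma(1+g)},\label{normC}\\
\psi_f(x)=2^{gd/2}\pi^{-N/4}\,|\Delta_x|^g e^{-[x^2]/2}\,
\big(e^{-\nabla^2/2}f\big)(\sqrt2\,x),\nonumber
\end{gather}
where $\bar f$ has the conjugate coefficients. For $f$ homogeneous of degree
$n$, $\psi_f$ is a Calogero eigenstate of energy $n+gd+N/2$. Define
\begin{equation}\label{kernel}
(K_g\psi)(z)=\frac{2^{gd/2}}{\pi^{N/4}\mathcal N_g}\,\Delta_z^g
\int_{\mathbb R^N}e^{-[z^2]/2-[x^2]/2}J_g(\sqrt2\,x,z)\,|\Delta_x|^g\,\psi(x)\,dx .
\end{equation}
The Segal--Bargmann theorem \cite{Soltani,BSO}, based on \cite{Dunkl,Rosler},
states in the symmetric sector that
\[
K_g\psi_f=\Delta_z^gf,\qquad \|\psi_f\|_{L^2}=\|f\|_C ,
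\]
and that $\Delta_z^{-g}K_g$ is unitary from $L^2_{\rm sym}(\mathbb R^N)$ onto
the symmetric entire functions with $\|f\|_C^2:=\sum_n\|f_n\|_C^2<\infty$. Here
$f_n$ are the homogeneous components of $f$.

For integer $g$, (\ref{kernel}) is the kernel of \cite{OP} up to a constant and
the substitution $z\to-i\sqrt2\,z$. This substitution multiplies each energy
level by a constant. It is the normalization in which $K_0$ is the usual
unitary Bargmann transform. Our task is thus to control
\[
\rho(f)=\|f\|_C^2\,/\,\|f\|_A^2 .
\]
We begin with two particles, where everything can be computed.

\subsection{The 2-body norms}

Let $u=z_{12}/\sqrt2$. The polynomials $(z_1+z_2)^nu^{2\ell}$ are orthogonal for
both norms, and the center of mass contributes the same factor to each. We have
$\|u^{2\ell}\|_A^2=2^g\Gamma(2\ell+g+1)$ and
$\|u^{2\ell}\|_C^2=\mathcal N_g4^\ell\ell!\,(g+\frac12)_\ell$. Their ratio obeys
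\begin{equation}\label{two}
\rho_\ell=\frac{\Gamma(\ell+1)\Gamma(\ell+g+\frac12)}
{\Gamma(\ell+\frac{g+1}2)\Gamma(\ell+\frac g2+1)},\qquad
\frac{\rho_{\ell+1}}{\rho_\ell}=1-\frac{g(g-1)}{(2\ell+g+1)(2\ell+g+2)} .
\end{equation}
So $\rho_\ell$ moves monotonically from its ground state value to $1$, from
above if $g>1$ and from below if $g<1$.

\subsection{The $N$-body norms}

For general $N$ we no longer have an explicit basis orthogonal for both norms.
The result is the following.

\begin{theorem}\label{main}
Let $g>0$, $N\ge2$ and
\[
\kappa_N=\frac{\Gamma(1+Ng)}{\Gamma(1+g)^N\prod_{j=1}^{N-1}(1+jg)} .
\]
{\rm(a)} $K_g$ is a bounded bijection from $L^2_{\rm sym}(\mathbb R^N)$ onto
$\mathcal A_g$, and for every nonzero state
\[
1\le\rho(f)\le\kappa_N\quad(g\ge1),\qquad\qquad
\kappa_N\le\rho(f)\le1\quad(g\le1).
\]
The constant $1$ is optimal. It is not attained unless $g=1$.

\noindent{\rm(b)} Let $\chi_N=\|K_g\|^2\|K_g^{-1}\|^2$. For fixed $g$, as
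$N\to\infty$,
\[
\log\chi_N=\frac{|g-1|}2\,N\log N+O\big(N(\log N)^{9/10}\big).
\]
For $g<1$ the error is $O(N\log\log N)$. The ground state attains the leading
term: $\log\rho(1)=\frac{g-1}2N\log N+O(N)$.
\end{theorem}

We prove (a) here and (b) in Section~\ref{large}.

\paragraph{The matrix representation.}
For an $N\times N$ matrix $Z$ and $\phi\in\C^N$ let
\[
D(Z,\phi)=\det(\phi,Z\phi,\dots,Z^{N-1}\phi),
\]
and let $f(Z)$ be $f$ evaluated on the eigenvalues of $Z$. For Gaussian
$Z,\phi$ we have
\begin{equation}\label{matrix}
\E\,|f(Z)|^2|D|^{2k}=\big(\bar f(\nabla)f\big)(0)\;\E|D|^{2k},\qquad
\E|D|^{2k}=\prod_{j=1}^N\frac{\Gamma(jg)}{\Gamma(j)} .
\end{equation}
For integer $g$ this is the equivalence of the matrix model with the Calogero
model \cite{Poly,HVR,TT}. It is only a tool for us, but we include a derivation
since we need it for real $g$.

Let first $k\ge0$ be an integer, and put
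$\square=\sum_{i,j}\partial_{Z_{ij}}\partial_{Z_{ji}}$. A polynomial with
$P(hZh^{-1},h\phi)=(\det h)^kP(Z,\phi)$ is divisible by $D^k$, as one sees by
taking $h^{-1}=(\phi,Z\phi,\dots)$. Hence $\square D^k=0$, for degree reasons.
On invariants, $\square$ acts as $\nabla^2$ at coupling $1$. The gradient of an
invariant commutes with $Z$, so it moves the eigenvalues and fixes the
eigenvectors. Since $D/\Delta_z$ depends only on the eigenvectors and on
$\phi$, the cross term in $\square(D^kf)$ is
$2kD^k\sum_i\partial_if\,\partial_i\log\Delta_z$. Altogether
$\square(D^kf)=D^k\nabla^2f$ at coupling $g$. For $q$ symmetric and homogeneous
of degree $r$, one has $q(\nabla)=(\operatorname{ad}\nabla^2)^rq/(2^rr!)$
\cite{Heckman}, and the same formula gives $q(\partial_Z)$ in terms of
$\square$. Thus $q(\partial_Z)(D^kf)=D^kq(\nabla)f$. As $\partial_Z$ is the
Gaussian adjoint of $Z$ on polynomials, the first identity follows for integer
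$k$.

For real $g$, reduce to Hessenberg form by Householder reflections, in the
manner of \cite{DE}. Then $\phi=b_Ne_1$, $Z_{i+1,i}=b_{N-i}$, and the entries on
and above the diagonal are Gaussian. All are independent, with
$b_j^2\sim\Gamma_j$ and $|D|=\prod_jb_j^j$. This gives the second identity, and
shows that the weight $|D|^{2k}$ turns $b_j^2$ into $\Gamma_{jg}$. The mean of
$|f(Z)|^2$ over the Gaussian entries is a polynomial in the $b_j^2$, because
conjugation by diagonal signs flips any one $b_j$. So
$\E|f|^2|D|^{2k}/\E|D|^{2k}$ is a polynomial in $g$. So is
$(\bar f(\nabla)f)(0)$, and (\ref{matrix}) follows.

\paragraph{The triangular form.}
We use the Schur decomposition of a Gaussian matrix \cite[Section 6.3]{HKPV}.
Order the eigenvalues uniformly at random, and pass to an orthonormal basis,
with random phases, in which $Z$ is lower triangular with that diagonal. Then
$z$ has density $|\Delta_z|^2e^{-|z|^2}/(\pi^N\prod_{j\le N}j!)$. The rows
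$t_i\in\C^{i-1}$ below the diagonal, and $\phi$, are Gaussian and independent of
$z$. In particular, \emph{the eigenvalues may be relabeled freely in the law of
any unitarily invariant quantity}. We write $\langle\cdot\rangle$ for the
Gaussian average at fixed $z$.

Let $Z_n$ be the upper left $n\times n$ block and $\phi^{(n)}$ the first $n$
entries of $\phi$. The left eigenvectors are
$l_i=\big(t_i(z_i-Z_{i-1})^{-1},1,0,\dots,0\big)$, and
$D=\Delta_z\prod_il_i\phi$. Therefore (\ref{matrix}) becomes
\begin{equation}\label{weight}
\|f\|_C^2=\int|f|^2\,W_N\,d\mu,\qquad
W_n(z_1,\dots,z_n)=\Gamma(g)^{-n}\Big\langle\prod_{i\le n}|l_i\phi|^{2k}\Big\rangle .
\end{equation}
Both $d\mu$ and $W_N$ are invariant under $z\to e^{i\theta}z$, so (\ref{weight})
extends to entire $f$ by Parseval's identity.

Given the first $n$ rows of $(Z,\phi)$, the variable $l_{n+1}\phi$ is a centered
complex Gaussian of variance $1+|R^{-1}\phi^{(n)}|^2$, where $R=Z_n-z_{n+1}$.
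For $a>-1$, its conditional moment is
\begin{equation}\label{moment}
\big\langle|l_{n+1}\phi|^{2a}\big\rangle_{\text{row }n+1}
=\Gamma(1+a)\,\big(1+|R^{-1}\phi^{(n)}|^2\big)^a .
\end{equation}
Hence $W_1=1$, and $W_N>1$ for $g>1$, while $W_N<1$ for $g<1$. This proves the
bounds by $1$ and their strictness.

\paragraph{The bound by $\kappa_N$.}
Let $I_n=\int|f|^2W_n\,d\mu$ for a polynomial $f$, so that $I_1=\|f\|_A^2$ and
$I_N=\|f\|_C^2$. Fix $z_{n+1},\dots,z_N$ and undo the Schur decomposition of
$Z_n$. The integral over $z_1,\dots,z_n$ in $I_n$ becomes a constant times the
mass of
\begin{equation}\label{hybrid}
F(R)\,|\det R|^{2g}\,|D(R,\phi)|^{2k}\,e^{-\|R\|^2-|\phi|^2}\,dR\,d\phi
\end{equation}
on $n\times n$ matrices and $\phi\in\C^n$. Here
\[
F(R)=|f(Z_n,z_{n+1},\dots,z_N)|^2\,\big|e^{-\bar z_{n+1}\tr R}\big|^2
\prod_{j>n+1}|\det(Z_n-z_j)|^{2g}
\]
is admissible. By (\ref{moment}), $I_{n+1}$ is obtained by inserting $t^{-k}$,
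where $t=(1+|y|^2)^{-1}$ and $y=R^{-1}\phi$.

Put $e=y/|y|$ and $S=R(1+yy^*)^{1/2}$. Then
\[
R=S(1-ee^*)+\sqrt t\,See^*,\qquad\phi=\sqrt{1-t}\,Se,\qquad
\|R\|^2+|\phi|^2=\|S\|^2 .
\]
The Jacobians are $d\phi=|\det R|^2dy$, $dR=t^ndS$ and
$dy\propto(1-t)^{n-1}t^{-n-1}dt\,de$, with $|\det R|^2=t|\det S|^2$. Adding to
$R$ a matrix with range in $\C\phi$ does not change $D$, so
$D(R,\phi)=(1-t)^{n/2}D(S,Se)$. Thus (\ref{hybrid}) is proportional to
\[
F(R)\;t^g(1-t)^{ng-1}dt\;\times\;
|\det S|^{2g+2}|D(S,Se)|^{2k}e^{-\|S\|^2}dS\,de .
\]
The measure on $(S,e)$ is invariant under $S\to S(1-ee^*)+\zeta See^*$ for
$|\zeta|=1$. By (M), the average of $F(R)$ at fixed $t$ is therefore
nondecreasing in $t$. Chebyshev's inequality for monotone functions now shows
that $I_{n+1}/I_n$ lies between $1$ and the mean of $t^{-k}$ under the beta
distribution, which is
\[
\frac{B(2,ng)}{B(g+1,ng)}
=\frac{\Gamma(1+(n+1)g)}{\Gamma(1+g)\,(1+ng)\,\Gamma(1+ng)} .
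\]
The product over $n=1,\dots,N-1$ is $\kappa_N$. Summing over homogeneous
components extends the bounds to entire $f$. The two norms are then finite on
the same functions, so $K_g$ is a bounded bijection onto $\mathcal A_g$.

\paragraph{Optimality of $1$.}
As $\min_{i\ne j}|z_{ij}|\to\infty$ we have $l_i\phi\to\phi_i$, and so
$W_N\to1$. For $g\ge1$ this follows by dominated convergence, and for $g<1$ by
Fatou's lemma together with $W_N\le1$. Take
$f_r=\sum_{\pi\in S_N}\exp(r\sum_j\pi(j)z_j)$. After division by a constant,
$|f_r|^2e^{-|z|^2}$ is at most $N!\sum_\pi e^{-|z-r\pi|^2}$. For large $r$ it is
bounded below on the unit balls around the points
$r\pi=r(\pi(1),\dots,\pi(N))$. Both $|\Delta_z|^{2g}$ and $|\Delta_z|^{2g}W_N$
grow at most polynomially. So both norms concentrate within distance $\sqrt r$
of these points, and $\rho(f_r)\to1$. This completes the proof of (a).

\section{The large $N$ limit}\label{large}

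By part (a), $\log\chi_N=\sup_f|\log\rho(f)|$, where $f$ runs over nonzero
symmetric polynomials. From now on $C$ denotes constants that depend only on
$g$.

\subsection{The ground state}

The expansion of the Coulomb gas partition function \cite[Corollary 1.1]{LS},
for a quadratic potential, gives
\[
\log\int_{\C^N}|\Delta_x|^{2g}e^{-gN|x|^2}dx
=-\tfrac34gN^2+\tfrac g2N\log N+O(N).
\]
Rescaling by $z=\sqrt{gN}\,x$, and applying Stirling's formula to
$\mathcal N_g$, we get
\begin{align*}
\log\|1\|_A^2&=\tfrac g2N^2\log(gN)-\tfrac34gN^2+N\log N+O(N),\\
\log\|1\|_C^2&=\tfrac g2N^2\log(gN)-\tfrac34gN^2+\tfrac{g+1}2N\log N+O(N).
\end{align*}
This gives $\rho(1)$ and the lower bound on $\chi_N$. It remains to bound
$|\log\rho(f)|$ from above, uniformly in $f$. We need two preliminary facts.

\subsection{Incompressibility and a determinant formula}

Fix $f$ with $\|f\|_A=1$, and let $\E_0$ be the expectation under $|f|^2d\mu$.
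These states obey density bounds independent of $f$ \cite{LRY}. We derive the
version we need by isotropic averaging, a method developed by Thoma
\cite{Thoma}.

Let $w_1,\dots,w_N\in\C$ be independent, bounded and rotation invariant. Shift
$z\to z+w$ in $\int|f|^2d\mu=1$ and apply Jensen's inequality in $w$. By (M), the
mean of $\log|f(z+w)|$ is at least $\log|f(z)|$. The mean of
$\log|z_{ij}+w_i-w_j|$ over the phases is at least
$\log\max(|z_{ij}|,|w_i|,|w_j|)$. Hence
\begin{equation}\label{iso}
\E_0\exp\Big(g\sum_{i<j}\E_w\log_+\frac{\max(|w_i|,|w_j|)^2}{|z_{ij}|^2}\Big)
\le\exp\sum_i\E_w|w_i|^2 .
\end{equation}
The choice $|w_i|^2=t$ gives
\begin{equation}\label{local}
\E_0\sum_{i<j}\log_+\big(t/|z_{ij}|^2\big)\le Nt/g .
\end{equation}

Next, define
\[
L_i(M)=\sum_{j\ne i}\log\Big(1+\frac M{|z_{ij}|^2}\Big).
\]
Given integers $M_i\ge0$, choose $|w_i|^2\le N$ with
$\Prob(|w_i|^2\le t)=\sqrt{t/(t+M_i)}$ for $0<t<N$. In this range,
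\[
\Prob\big(\max(|w_i|,|w_j|)^2>t\big)\ge
\frac12\Big(\frac{M_i}{t+M_i}+\frac{M_j}{t+M_j}\Big).
\]
Integrating against $dt/t$ over $|z_{ij}|^2<t<N$, and using
$\log(1+M/N)\le M/N$, we find that the sum over pairs in (\ref{iso}) is at least
$\frac12\sum_i(L_i(M_i)-M_i)$. Also, $1-\sqrt{1-y}\le(y+y^2)/2$ gives
$\E_w|w_i|^2\le\frac12M_i(\log(N+1)+1)$. Put
\[
\Lambda=\frac{\log(N+1)+g+3}g,\qquad
\Xi_i=\sup_{M=0,1,\dots}\big(L_i(M)-M\Lambda\big)\ge0,\qquad\Xi=\sum_i\Xi_i .
\]
Then (\ref{iso}) yields
$\E_0\exp\big(\frac g2\sum_i(L_i(M_i)-M_i\Lambda)\big)\le e^{-\sum M_i}$.
Summing over all $(M_i)$, we obtain
\begin{equation}\label{incomp}
L_i(M)\le M\Lambda+\Xi_i\quad\text{for all }i,M,\qquad\qquad
\E_0\,e^{g\Xi/2}\le2^N .
\end{equation}

The second fact is a variant, with several columns, of the recursion used for
eigenvector overlaps in \cite{CM,BD}. Let $G$ be an independent Gaussian
$N\times m$ matrix with rows $G_i$, and let $G^{(n)}$ be its first $n$ rows. For
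$w\in\C$, the squared distance from row $i$ of $(Z-w,G)$ to the span of the
previous rows is $|z_i-w|^2+Y_i(w)$. Here $Y_i(w)$ is the squared norm of the
projection of $(t_i,G_i)$ on an $m$-dimensional subspace determined by the
previous rows. Therefore
\begin{equation}\label{fact}
\det\big((Z_n-w)(Z_n-w)^*+G^{(n)}G^{(n)*}\big)
=\prod_{i\le n}\big(|z_i-w|^2+Y_i(w)\big).
\end{equation}
Under $\langle\cdot\rangle$, $Y_i(w)$ has law $\Gamma_m$ conditionally on the
previous rows.

\subsection{The case $g<1$}

Let $p=1-g$. We will bound $W_N$ from below pointwise. Put
$m=\lceil4\Lambda^2\rceil$ and $c_i=\sum_{j\ne i}(m+|z_{ij}|^2)^{-1}$, and define
\[
V_{ij}=\frac{\mathbf 1_{c_i\le2\Lambda}\,\mathbf 1_{c_j\le2\Lambda}}{m+|z_{ij}|^2},
\qquad V(I)=\sum_{i<j,\ i,j\in I}V_{ij},\qquad I\subset[N]=\{1,\dots,N\}.
\]
The matrix $V$ is positive semidefinite, since $(m+|z|^2)^{-1}$ is a mixture of
Gaussians. Its diagonal entries are at most $1$, and its off-diagonal row sums
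are at most $\sqrt m$.

Let $\Sigma_I$ be the Gram matrix of the unit vectors $l_i/|l_i|$, $i\in I$. We
claim that, for almost every $z$,
\begin{equation}\label{gram}
\big\langle(\det\Sigma_I)^{1/4}\big\rangle\le C^Ne^{-V(I)/4}.
\end{equation}
The determinant is unitarily invariant, so we may relabel and take $I=[n]$. Then
$\det\Sigma_I=\prod_{i\le n}|l_i|^{-2}$. Let
$\sigma_i=1+\|(z_i-Z_{i-1})^{-1}\|^2$. Given the previous rows,
$|l_i|^2/\sigma_i$ is a convex combination of $1$ and of $\Gamma_1$ variables.
Its moment of order $-\frac12$ is thus at most $\sqrt\pi$. By Cauchy--Schwarz,
\begin{equation}\label{cs}
\big\langle(\det\Sigma_I)^{1/4}\big\rangle^2
\le\pi^{n/2}\Big\langle\prod_{i\le n}\sigma_i^{-1/2}\Big\rangle .
\end{equation}
For $X=(z_i-Z_{i-1})^{-1}G^{(i-1)}$, the mean of $1+X^*X$ over $G$ is $\sigma_i$
times the identity. Concavity of $\log\det$ and (\ref{fact}) give
\[
\log\sigma_i\ge\frac1m\sum_{j<i}
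\Big\langle\log\Big(1+\frac{Y_j(z_i)}{|z_{ij}|^2}\Big)\Big\rangle_G
\ge\sum_{j<i}V_{ij}\Big(1+\Big\langle\log\frac{Y_j(z_i)}m\Big\rangle_G\Big).
\]
The last step uses $\log(1+Y/s)\ge\frac m{m+s}(1+\log\frac Ym)$, which follows
from convexity in $\log Y$. Apply Jensen's inequality in $G$. Then integrate the
rows starting from the last, with H\"older's inequality in each row. This gives
\[
\Big\langle\prod_{i\le n}\sigma_i^{-1/2}\Big\rangle
\le e^{-V(I)/2}\prod_{j\le n}\E\,(\Gamma_m/m)^{-v_j},\qquad
v_j=\frac12\sum_{j<i\le n}V_{ij}\le\frac{\sqrt m}2 .
\]
Each factor equals $m^{v_j}\Gamma(m-v_j)/\Gamma(m)\le(m/(m-v_j-1))^{v_j}\le C$.
With (\ref{cs}), this proves (\ref{gram}). Summing over the $2^N$ subsets and
using Jensen's inequality, we deduce
\begin{equation}\label{union}
\langle\Omega\rangle\le CN,\qquad\Omega=\max_I\big(\log\det\Sigma_I+V(I)\big).
\end{equation}

Now write $|u|^{-2p}=\Gamma(p)^{-1}\int_0^\infty\tau^{p-1}e^{-\tau|u|^2}d\tau$.
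Integrating over $\phi$ gives
\[
\Big\langle\prod_i|l_i\phi|^{-2p}\Big\rangle_\phi
=\frac{\prod_i|l_i|^{-2p}}{\Gamma(p)^N}
\int\frac{\prod_i\tau_i^{p-1}d\tau_i}{\sum_I\det\Sigma_I\prod_{i\in I}\tau_i}.
\]
Restrict the integral to $\nu_i-1\le\log\tau_i\le\nu_i$, where
$\nu=pV\mathbf 1$ and $\mathbf 1=(1,\dots,1)$. Since
$(\mathbf 1_I-p\mathbf 1)^TV(\mathbf 1_I-p\mathbf 1)\ge0$, we have
\[
\sum_{i\in I}\nu_i-V(I)\le\frac{p^2}2\mathbf 1^TV\mathbf 1+\frac N2,
\qquad\text{while}\qquad p\sum_i\nu_i=p^2\,\mathbf 1^TV\mathbf 1 .
\]
The integral is therefore at least $\exp(p^2V([N])-\Omega-CN)$. By (\ref{fact})
with a single column, $|l_i|^2$ has the law of
$\prod_{j<i}(1+Y_j/|z_{ij}|^2)$ with $Y_j\sim\Gamma_1$. Hence
$\sum_i\langle\log|l_i|^2\rangle\le\mathcal E:=\frac12\sum_iL_i(1)$. Jensen's
inequality and (\ref{union}) now yield
\begin{equation}\label{Wlower}
-\log W_N\le p\,\mathcal E-p^2V([N])+CN
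=pg\,\mathcal E+p^2\big(\mathcal E-V([N])\big)+CN .
\end{equation}

It remains to average over $z$. By (\ref{incomp}),
$\E_0\,\mathcal E\le\frac12N\Lambda+CN$. The function
$\eta(s)=\log(1+1/s)-(m+s)^{-1}$ satisfies
\[
\eta(s)=\int_0^\infty\log_+(t/s)\,(t\eta')'\,dt,\qquad
(t\eta')'=\frac1{(1+t)^2}+\frac{m-t}{(m+t)^3}\ge0,
\]
and $\int_0^\infty t\,(t\eta')'dt=1+\log m$. So (\ref{local}) gives
$\E_0\sum_{i<j}\eta(|z_{ij}|^2)\le N(1+\log m)/g$. Finally,
$c_i\le L_i(m)/m\le\Lambda+\Xi_i/m$. Thus $c_i>2\Lambda$ implies
$c_i\le2\Xi_i/m$, and the indicators lower $V([N])$ by at most $2\Xi/m$. Together
these give $\E_0(\mathcal E-V([N]))\le CN\log m$. From (\ref{weight}) and
(\ref{Wlower}),
\[
-\log\rho(f)\le-\E_0\log W_N\le\frac{1-g}2N\log N+CN\log\log N
\]
for large $N$. This proves (b) for $g<1$.

\subsection{The case $g>1$}

Here we interpolate between the two norms. For $0\le a\le k$ let
\[
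\Psi(a)=\log\E_0\big\langle|D/\Delta_z|^{2a}\big\rangle,\qquad
\E_a[\,\cdot\,]=e^{-\Psi(a)}\,\E_0\big\langle\,\cdot\;|D/\Delta_z|^{2a}\big\rangle .
\]
Then $\Psi(0)=0$, $\Psi(k)=\log\rho(f)+N\log\Gamma(g)$ and
$\Psi'(a)=\E_a\log|D/\Delta_z|^2$. The density of $\E_a$ is bounded by a
polynomial times a Gaussian, so all the logarithms below are integrable. The
weight is symmetric and unitarily invariant, so relabeling is still allowed.

By (\ref{moment}), $\Psi(a)\ge N\log\Gamma(1+a)\ge-N$. The relative entropy
$\mathcal S$ of $\E_a$ with respect to $\E_0\langle\cdot\rangle$ therefore
satisfies
\begin{equation}\label{entropy}
\mathcal S=a\Psi'(a)-\Psi(a)\le a\Psi'(a)+N,\qquad
\E_a\,\Xi\le\frac2g(\mathcal S+N).
\end{equation}
The second bound follows from (\ref{incomp}) and the entropy inequality
$\E_aX\le\mathcal S+\log\E_0\langle e^X\rangle$. We fix $a<k$ and an integer
$m\ge2$, and bound $\Psi'(a)$ in four steps.

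\paragraph{Reduction to one eigenvalue.}
Let $r_j$ be the right eigenvector with $j$th entry $1$. The spectral projection
of $\phi$ on $r_j$ has norm $|r_j||l_j\phi|$. This is unitarily invariant, and
$|r_N|=1$. Hence
\[
\Psi'(a)=N\,\E_a\log|l_N\phi|^2-\E_a\sum_j\log|r_j|^2 .
\]
Solving for $r_j$ entry by entry gives
$|r_j|^2=\prod_{i>j}(1+|t_ie_{ij}|^2/|z_{ij}|^2)$, where the unit vector
$e_{ij}$ depends only on the rows before $i$. Given all the other variables,
$t_i$ has an admissible density with respect to the Gaussian, so (\ref{dom})
applies to $|t_ie_{ij}|^2$. The function $x^{-1}\log(1+x/s)$ is convex and
decreasing in $x$, so
\[
\E\log(1+\Gamma_1/s)=\E\,\Gamma_2^{-1}\log(1+\Gamma_2/s)
\ge\tfrac12\log(1+2/s).
\]
It follows that $\E_a\sum_j\log|r_j|^2\ge\frac14\E_a\sum_iL_i(2)$.

Put $n=N-1$ and $R=Z_n-z_N$. In the next two steps, $\phi$ and $G$ stand for
$\phi^{(n)}$ and $G^{(n)}$. Let $G_{[l]}$ be the first $l$ columns of $G$, and set
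\begin{gather*}
H_l=\det(RR^*+G_{[l]}G_{[l]}^*),\qquad
Q_l=\det(RR^*+G_{[l]}G_{[l]}^*+\phi\phi^*),\\
U_l=\E_a\log(Q_l/H_l).
\end{gather*}
Since $Q_0/H_0=1+|R^{-1}\phi|^2$, the logarithmic derivative of (\ref{moment})
gives $\E_a\log|l_N\phi^{(N)}|^2=U_0+\Gamma'(1+a)/\Gamma(1+a)$. Thus
\begin{equation}\label{step1}
\Psi'(a)\le NU_0-\frac14\E_a\sum_iL_i(2)+CN .
\end{equation}
Given $z_N$, the pair $(R,\phi)$ has, up to a unitary change of basis, a density
on full matrices and vectors proportional to
\begin{equation}\label{law}
F(R)\,H_0^{\,g}\,|D(R,\phi)|^{2a}\,(Q_0/H_0)^a\,e^{-\|R\|^2-|\phi|^2}.
\end{equation}
Here
$F=|f(R+z_N,z_N)|^2\,|\operatorname{disc}R|^{k-a}\,|e^{-\bar z_N\tr R}|^2$, with
$\operatorname{disc}$ the discriminant of the characteristic polynomial. It is
admissible and invariant under conjugation by $GL_n(\C)$.

\paragraph{A Ward identity.}
We claim that
\begin{equation}\label{ward}
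\E_a\Big[\Big(\frac{H_0}{H_m}\Big)^{1+a}\Big(\frac{Q_m}{H_m}\Big)^{m+a}
\Big(\frac{Q_0}{H_0}\Big)^{-a}\Big]=1 .
\end{equation}
The last factor cancels $(Q_0/H_0)^a$ in (\ref{law}). Substitute $G=RX$, with
$dG=H_0^mdX$, and put $h=(1+XX^*)^{1/2}$. Then $H_m=H_0(\det h)^2$ and
$Q_m/H_m=1+|h^{-1}R^{-1}\phi|^2$. At fixed $X$, substitute $R=hR'h^{-1}$ and
$\phi=h\phi'$. This leaves $F$, $H_0$ and $dR$ unchanged. It multiplies
$|D|^{2a}d\phi$ by $(\det h)^{2+2a}$, which cancels $(H_0/H_m)^{1+a}$. With
primes for quantities built from $(R',\phi')$, we also have
$Q_m/H_m=Q_0'/H_0'$ and
\[
\|R\|^2+|\phi|^2+\|G\|^2=\|R'\|^2+|\phi'|^2+\tr X^*(R'R'^*+\phi'\phi'^*)X .
\]
The integral against $H_0^m\,dX$ gives $(H_0'/Q_0')^m$. What remains is
(\ref{law}) in the primed variables, which proves (\ref{ward}). Jensen's
inequality turns (\ref{ward}) into
\begin{equation}\label{step2}
U_0\le\frac{1+a}m\,\E_a\log\frac{H_m}{H_0}+\frac{m+a}m\,(U_0-U_m).
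\end{equation}

\paragraph{The effect of one column.}
Fix $0\le l<m$ and let $A=(RR^*+G_{[l]}G_{[l]}^*)^{-1}$, with eigenvalues
$\lambda_1\ge\dots\ge\lambda_n$. Put $\sigma=1+\sum_{j\ge2}\lambda_j$ and
$x=\lambda_1/\sigma$. If $\gamma$ is the next column of $G$, then
\[
U_l-U_{l+1}=\E_a\big[\log(1+\gamma^*A\gamma)-\log(1+\gamma^*A'\gamma)\big],
\qquad A'=(A^{-1}+\phi\phi^*)^{-1}.
\]
By interlacing, the eigenvalues of $A'$ dominate
$(\lambda_2,\dots,\lambda_n,0)$. Using
$\log y=\int_0^\infty(e^{-t}-e^{-ty})\,dt/t$, the mean of the bracket over
$\gamma$ is at most
\[
\int_0^\infty\frac{\lambda_1e^{-t}\,dt}{\prod_j(1+t\lambda_j)}
\le\int_0^\infty\frac{\lambda_1\,dt}{(1+t\lambda_1)(1+t\sigma)}
\le\int_0^\infty\frac{\lambda_1\,dt}{(1+t\sqrt{\lambda_1\sigma})^2}=\sqrt x .
\]

To bound $x$, write $(R,G_{[l]})=u\,(\operatorname{diag}\sqrt s,0)\,v$ with $u,v$
unitary, so that the $1/s_j$ are the eigenvalues of $A$. The density (\ref{law})
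is $H_0^{g-a}$ times the Gaussian times the admissible function
$F|D|^{2a}Q_0^a$. Moreover $H_0$ is $\prod_js_j$ times a function of $v$.
Integrate over $u,v,\phi$ and apply (M) to the phase of each singular value. The
unordered $s_j$ then have density $\tilde F(s)\,\omega(s)$, where $\tilde F$ is
nondecreasing in each $s_j$ and
\[
\omega(s)=\Delta_s^2\prod_js_j^{\,c}e^{-s_j},\qquad c=l+g-a>1 .
\]
Let $P=\sum_j\lambda_j+2\sum_{i<j}\lambda_i\lambda_j$. A direct computation gives
\[
\sum_j\partial_{s_j}(\omega/s_j)=\Big((c-1)\sum_j\lambda_j^2-P\Big)\,\omega .
\]
The function $\tilde F/P$ is nondecreasing in $s_j$, and $\omega/s_j\ge0$
vanishes at $s_j=0$ and decays exponentially at infinity. Integration by parts
gives $\int(\tilde F/P)\,\partial_{s_j}(\omega/s_j)\,ds\le0$. Summing over $j$,
and using $P\le\sigma^2+2\lambda_1\sigma$, we obtain
\[
\E_a\frac{x^2}{1+2x}\le\E_a\frac{\sum_j\lambda_j^2}P\le\delta_l:=\frac1{l+k-a}.
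\]
If $y=x^2/(1+2x)$ then $x\le\sqrt y+2y$. Hence
$\E_a\sqrt x\le\delta_l^{1/4}+2\delta_l^{1/2}$. Summing over $l$,
\begin{equation}\label{step3}
U_0-U_m\le C\big(m^{3/4}+(k-a)^{-1/2}\big).
\end{equation}

\paragraph{The entropy estimate.}
We return to the $N\times N$ triangular matrix and the full $G$. By (\ref{fact}),
\[
B_j:=\frac{\det\big((Z-z_j)(Z-z_j)^*+GG^*\big)}{\prod_{i\ne j}|z_{ij}|^2}
=Y_j(z_j)\prod_{i\ne j}\Big(1+\frac{Y_i(z_j)}{|z_{ij}|^2}\Big),
\]
and $B_N=Y_N(z_N)H_m/H_0$. The $B_j$ are unitarily invariant, so they have the
same law. By (\ref{dom}), $\E_a\log Y_N(z_N)\ge\E\log\Gamma_1\ge-1$. Therefore
$N\,\E_a\log(H_m/H_0)\le\sum_j\E_a\log B_j+N$.

Condition on $z$. Let $h_i(z)$ be the mean relative entropy, with respect to the
Gaussian, of row $i$ of $(Z,\phi,G)$ given the previous rows. The chain rule
gives $\E_a\sum_ih_i\le\mathcal S$. For $0<\epsilon\le\frac12$ we have
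$\log\E e^{\epsilon\Gamma_m}\le m(\epsilon+\epsilon^2)$. The entropy inequality,
applied to row $i$, then gives for every $j$
\[
\E_a\big[Y_i(z_j)\mid z\big]\le M_i:=\big\lceil(1+\epsilon)m+h_i/\epsilon\big\rceil .
\]
By concavity of the logarithm,
\begin{equation}\label{step4}
N\,\E_a\log\frac{H_m}{H_0}\le\E_a\sum_i\big(M_i+L_i(M_i)\big)+N .
\end{equation}

We now combine (\ref{step1}), (\ref{step2}), (\ref{step3}) and (\ref{step4}), and
use $L_i(2)/2\ge L_i(M_i)/M_i$. The total coefficient of $L_i(M_i)$ is
$\frac{1+a}m-\frac1{2M_i}\ge0$, so (\ref{incomp}) applies and gives
\[
\Psi'(a)\le\frac{1+a}m\,\E_a\Big[(\Lambda+1)\sum_iM_i+\Xi\Big]-\frac{N\Lambda}2
+CN\big(m^{3/4}+(k-a)^{-1/2}\big).
\]
Here $\E_a\sum_iM_i\le N((1+\epsilon)m+1)+\mathcal S/\epsilon$, and $\E_a\Xi$ is
bounded in (\ref{entropy}). For large $N$, choose $m=\lceil\Lambda^{6/5}\rceil$
and $\epsilon=\Lambda^{-1/10}$. Then
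\[
\Psi'(a)\le\big(a+\tfrac12\big)N\Lambda
+CN\big(\Lambda^{9/10}+(k-a)^{-1/2}\big)+C\Lambda^{-1/10}\mathcal S .
\]
Since $\mathcal S\le a\Psi'(a)+N$, the last term can be absorbed for large $N$ by
increasing $C$. Integrating over $0<a<k$, with
$\int_0^k(a+\frac12)\,da=kg/2$, we arrive at
\[
\log\rho(f)\le\frac{g-1}2N\log N+CN(\log N)^{9/10},
\]
uniformly in $f$. The case $g=1$ is contained in (a), so Theorem~\ref{main} is
proved.

\section{Conclusions and open issues}

The Calogero--anyon mapping is an isomorphism of the physical Hilbert spaces at
every coupling, and it is unitary only at the Bose and Fermi points. Every
orthonormal basis of Calogero eigenstates is therefore sent to a Riesz basis of
anyon eigenstates. Since $K_g^*K_g$ preserves each energy level, the polar part
$K_g(K_g^*K_g)^{-1/2}$ is a canonical unitary map that intertwines the two
Hamiltonians, up to the shift $N/2$. Already for $f=1$, part (a) compares the
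planar Coulomb gas with Mehta's integral:
\[
\int_{\C^N}|\Delta_z|^{2g}e^{-|z|^2}\prod_i\frac{d^2z_i}\pi
\ \le\ \prod_{j=1}^N\frac{\Gamma(1+jg)}{\Gamma(1+g)}\qquad(g\ge1),
\]
with the reverse inequality for $g\le1$.

We expect the ground state to be exactly extremal, that is,
$\log\chi_N=|\log\rho(1)|$ for all $N$ and $g$. We have proved this for $N=2$, by
(\ref{two}), and to leading order as $N\to\infty$. We have no proof at fixed
$N\ge3$. It would also be interesting to have an explicit kernel for the polar
part, and a similar comparison between the Sutherland model and anyons on a
cylinder.

\begin{thebibliography}{99}
\bibitem{BHKV} L. Brink, T.H. Hansson, S. Konstein and M.A. Vasiliev,
\emph{The Calogero model -- anyonic representation, fermionic extension and
supersymmetry}, hep-th/9302023.
\bibitem{OP} S. Ouvry and A.P. Polychronakos, \emph{Mapping the Calogero model
on the Anyon model}, arXiv:1805.09899.
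\bibitem{Dunkl} C.F. Dunkl, \emph{Integral kernels with reflection group
invariance}, Canad. J. Math. 43 (1991) 1213.
\bibitem{Rosler} M. R\"osler, \emph{Generalized Hermite polynomials and the heat
equation for Dunkl operators}, Commun. Math. Phys. 192 (1998) 519.
\bibitem{Soltani} F. Soltani, \emph{Generalized Fock spaces and Weyl commutation
relations for the Dunkl kernel}, Pacific J. Math. 214 (2004) 379.
\bibitem{BSO} S. Ben Sa\"{\i}d and B. {\O}rsted, \emph{Segal--Bargmann transforms
associated with finite Coxeter groups}, Math. Ann. 334 (2006) 281.
\bibitem{Poly} A.P. Polychronakos, \emph{Quantum Hall states as matrix
Chern--Simons theory}, hep-th/0103013.
\bibitem{HVR} S. Hellerman and M. Van Raamsdonk, \emph{Quantum Hall physics =
noncommutative field theory}, hep-th/0103179.
\bibitem{KS} D. Karabali and B. Sakita, \emph{Chern--Simons matrix model:
coherent states and relation to Laughlin wavefunctions}, hep-th/0106016.
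\bibitem{XCR} Z. Xiao, Z. Chen and S. Ryu, \emph{Exact joint eigenvalue densities
of non-Hermitian random matrices are Calogero scattering states},
arXiv:2609.00164.
\bibitem{TT} D. Tong and C. Turner, \emph{The quantum Hall effect in
supersymmetric Chern--Simons theories}, arXiv:1508.00580.
\bibitem{Heckman} G.J. Heckman, \emph{A remark on the Dunkl
differential-difference operators}, in Harmonic Analysis on Reductive Groups,
Birkh\"auser (1991).
\bibitem{DE} I. Dumitriu and A. Edelman, \emph{Matrix models for beta ensembles},
J. Math. Phys. 43 (2002) 5830.
\bibitem{HKPV} J.B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag, \emph{Zeros of
Gaussian Analytic Functions and Determinantal Point Processes}, AMS (2009).
\bibitem{LS} T. Lebl\'e and S. Serfaty, \emph{Large deviation principle for
empirical fields of Log and Riesz gases}, arXiv:1502.02970.
\bibitem{LRY} E.H. Lieb, N. Rougerie and J. Yngvason, \emph{Local
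incompressibility estimates for the Laughlin phase}, arXiv:1701.09064.
\bibitem{Thoma} E. Thoma, \emph{Overcrowding and separation estimates for the
Coulomb gas}, arXiv:2210.05902.
\bibitem{CM} J.T. Chalker and B. Mehlig, \emph{Eigenvector statistics in
non-Hermitian random matrix ensembles}, Phys. Rev. Lett. 81 (1998) 3367.
\bibitem{BD} P. Bourgade and G. Dubach, \emph{The distribution of overlaps
between eigenvectors of Ginibre matrices}, Probab. Theory Relat. Fields 177
(2020) 397.
\end{thebibliography}

\end{document}
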